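\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{mainthm}{Theorem~\ref{main}}
\newtheorem*{fiberthm}{Theorem~\ref{fiber}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\uR}{\underline{\R}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\BO}{B\mathrm O}
\newcommand{\MT}{\mathit{MT}}
\newcommand{\sm}{\mathrm{sm}}

\title{Smith Homomorphisms and Splittings of the Addition Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
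Debray, Devalapurkar, Krulewski, Liu, Pacheco-Tallaj, and Thorngren define the Smith homomorphism in three ways: by zero loci, by a map of Thom spectra, and by the cobordism Euler class. They show that the definitions agree and place the homomorphism in a long exact sequence. We give a short proof in the same generality. Once a vector bundle $W$ is embedded in a trivial bundle $\uR^m$, the three definitions become three right inverses of the addition map $W\oplus\uR^m\to\uR^m$, and such right inverses form a convex set. The proof does not use the Atiyah duality theorem or $\infty$-categories.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A nonzero linear form on $\R^{n+1}$ is a section of a line bundle over $\mathbb{RP}^n$, and it vanishes transversely along $\mathbb{RP}^{n-1}$. Passing to the zero locus in this way makes sense for every line bundle on a closed manifold, and on bordism classes it gives the Smith homomorphism of Conner-Floyd~\cite[Theorem 26.1]{CF64}. Versions for other bundles and tangential structures occur throughout bordism theory, and Hason-Komargodski-Thorngren~\cite{HKT20} used them to match anomalies in quantum field theory.

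Debray-Devalapurkar-Krulewski-Liu-Pacheco-Tallaj-Thorngren~\cite{Smith} treat all these versions together. The purpose of this paper is to simplify the proof of their main theorem.

We begin with the statement. Let $\xi\colon B\to\BO$ be a tangential structure, $X$ a space, $V\to X$ a virtual vector bundle, and $W\to X$ a vector bundle of rank $r$. Subtracting a trivial bundle from $V$ only shifts its Thom spectrum, so we take $V$ to have rank zero when writing bordism groups. The Smith homomorphism
\begin{equation}
  \sm_W\colon \Omega_n^\xi(X^V)\longrightarrow \Omega_{n-r}^\xi(X^{V\oplus W-r})
\end{equation}
has three definitions.
\begin{enumerate}
  \item Send a manifold $M\to X$ to the zero locus of a transverse section $s$ of $W|_M$ (Definition~\ref{def_locus}).
  \item Apply $\xi$-bordism to the map $z\colon X^V\to X^{V\oplus W}$ given by $v\mapsto(v,0)$ (Definition~\ref{def_section}).
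  \item Cap with the cobordism Euler class of $W$; equivalently, send $M$ to the Poincar\'e dual of the Euler class of $W|_M$ (Definition~\ref{def_euler}).
\end{enumerate}

\begin{mainthm}[{\cite[Proposition 3.17 and Corollary 4.39]{Smith}}]
For all $\xi$, $X$, $V$, and $W$, these three constructions give the same homomorphism.
\end{mainthm}

Here is the idea of the proof. Embed $W|_M$ in $M\times\R^m$, and let $P_x$ be the orthogonal projection onto $W_x$. A vector $u\in\R^m$ can be written as a vector of $W_x$ plus a remainder in the following three ways:
\begin{equation}\label{three_sums}
  u \;=\; s(x)+\bigl(u-s(x)\bigr) \;=\; 0+u \;=\; P_xu+(u-P_xu).
\end{equation}
Under the Pontrjagin-Thom construction, these are definitions (1), (2), and (3), in that order. Any two such decompositions are joined by a straight line. This homotopy is automatically proper, because $u$ can be recovered by addition, so it extends to Thom spaces.

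The long exact sequences of~\cite{Smith} come from combining this theorem with a classical one.

\begin{fiberthm}[{\cite[Theorem 5.1]{Smith}}]
If $p\colon S(W)\to X$ is the sphere bundle, then $S(W)^{p^*V}\to X^V\xrightarrow{z}X^{V\oplus W}$ is a fiber sequence.
\end{fiberthm}

Kashiwabara-Zare~\cite[Remark 3.14]{KZ18} credit this result to James. We include its standard mapping cylinder proof, and deduce the long exact sequences for bordism (Corollary~\ref{bordism_LES}) and for invertible field theories (Corollary~\ref{IFT_LES}). Exact sequences of this kind in normal bordism go back to Salomonsen~\cite{Sal73} and Koschorke~\cite{Kos81}. For recent applications see Kuroda~\cite{Kur26}, and for related sequences proved by gluing manifolds see Takeda~\cite{Tak26}.

Apart from~\cite{Smith}, the closest work to our proof of Theorem~\ref{main} is that of Crabb-Ranicki~\cite[\S 3.5]{CR17}. They express the stable cohomotopy Euler class through the Pontrjagin-Thom map of a zero locus and give an $S$-dual formulation. The ingredients we use are also old. Scaling a section to zero is the usual way to relate zero loci to Euler classes. The formula for the Euler class in terms of a complementary bundle can be found in Bauer-Furuta~\cite[\S 2.7]{BF04}, who refer to Crabb-Knapp for this class. The line joining the last two decompositions in~\eqref{three_sums} is a variant of the familiar rotation between the two inclusions $W\to W\oplus W$. What we add is the observation that all three definitions are splittings of one map, so that a single convexity argument compares them.

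In \S\ref{s:background} and \S\ref{s:definitions} we recall the definitions needed to state the theorem. Its proof is in \S\ref{s:proof}, and the exact sequences are in \S\ref{s:fiber}. No result of~\cite{Smith} is used.

\section{Thom spectra and twisted bordism}\label{s:background}

In this section we fix notation for standard material; see~\cite[Chapter II]{Sto68} or~\cite[Chapter IV]{Rud98}. We replace base spaces by CW complexes where necessary, give vector bundles metrics, and usually omit pullbacks from the notation.

\subsection{Thom spectra of virtual bundles}\label{ss:thom}

The Thom space of a vector bundle $E\to X$ is $\Th(X;E)\coloneqq D(E)/S(E)$. When $X$ is compact, this is the one-point compactification of $E$. Hence, over compact bases, proper maps and proper homotopies of total spaces induce pointed maps and homotopies of Thom spaces.

For a virtual bundle $V$, choose an exhaustion $X_0\subset X_1\subset\dotsb$ of $X$ by subcomplexes and vector bundles $E_k\to X_k$ representing $V\oplus\uR^k$, with compatible isomorphisms $E_k\oplus\uR\cong E_{k+1}|_{X_k}$.\footnote{Skeleta will do, since a cellular map to $\BO$ carries the $j$-skeleton into $\BO(j)$.} The \emph{Thom spectrum} $X^V$ has $k$th space $\Th(X_k;E_k)$. Up to natural equivalence it is independent of the choices, and it agrees with the colimit construction of~\cite{ABGHR14} used in~\cite{Smith}. In particular, $X^{E-k}\simeq\Sigma^{-k}\Sigma^\infty\Th(X;E)$.

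A map $g\colon X'\to X$ induces $g_*\colon (X')^V\to X^V$, and the Thom spectrum of an external sum is the smash product of the Thom spectra.

\subsection{The Pontrjagin-Thom construction}

The following theorem identifies bordism classes with homotopy classes, so it is needed even to state Theorem~\ref{main}. It is the only substantial result we use in the proof.

\begin{theorem}[{Pontrjagin-Thom; see~\cite{Tho54,Las63} and~\cite[Chapter II]{Sto68}}]\label{PT}
Let $U\to Y$ be a virtual bundle of rank $d$. Then $\pi_n(Y^U)$ is naturally isomorphic to the bordism group of closed $(n-d)$-manifolds $M$ with a map $g\colon M\to Y$ and an isomorphism of virtual bundles $TM\oplus U\cong\uR^n$. The isomorphism has the following descriptions.
\begin{enumerate}
  \item[(a)] Embed $M$ in $\R^{n+k}$ with normal bundle $\nu$, so that $g^*U\cong\nu-k$, and identify $\nu$ with a tubular neighborhood. Let $c\colon S^{n+k}\to\Th(M;\nu)$ be the identity on $\nu$ and collapse its complement. Then $c$ defines an element of $\pi_n(M^U)$, and $[M]=g_*c$.
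  \item[(b)] Suppose $Y$ is a closed manifold and $U=E-k$ for a smooth vector bundle $E$. If a pointed map $G\colon S^{n+k}\to\Th(Y;E)$ is smooth on $G^{-1}(E)$ and transverse to the zero section $Y$, then $G$ corresponds to $G^{-1}(Y)\to Y$, with normal bundle identified with $E$ by the derivative of $G$.
\end{enumerate}
\end{theorem}

Regard $\xi$ as a rank-zero virtual bundle over $B$. Put $\MT\xi\coloneqq B^{-\xi}$ and $\Omega_n^\xi(A)\coloneqq\pi_n(\MT\xi\wedge A)$. An \emph{$(X,V)$-twisted $\xi$-structure} on an $n$-manifold $M$ consists of a map $M\to X$ and a $\xi$-structure on $TM\oplus V$. In other words, it is a map $g\colon M\to B\times X$ with an isomorphism $TM\oplus V\cong\xi\oplus\uR^n$. This is the structure in Theorem~\ref{PT} for
\begin{equation}\label{YU}
  Y\coloneqq B\times X,\qquad U\coloneqq V-\xi,\qquad Y^U\simeq\MT\xi\wedge X^V.
\end{equation}
So the bordism group of these manifolds is $\Omega_n^\xi(X^V)=\pi_n(Y^U)$. In the same way, the bordism group of $(X,V\oplus W)$-twisted $\xi$-manifolds of dimension $n-r$ is
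\begin{equation}
  \Omega_{n-r}^\xi(X^{V\oplus W-r})=\Omega_n^\xi(X^{V\oplus W})=\pi_n(Y^{U\oplus W}).
\end{equation}

\section{Three definitions of the Smith homomorphism}\label{s:definitions}

In this section we recall the definitions from~\cite[\S\S 3--4]{Smith}. Throughout, $M$ is a closed $n$-manifold with an $(X,V)$-twisted $\xi$-structure, $Y$ and $U$ are as in~\eqref{YU}, and $g\colon M\to Y$ is the structure map.

\subsection{Zero loci and zero sections}

Give $W|_M$ a smooth structure, choose a section $s$ transverse to zero, and let $N\coloneqq s^{-1}(0)$. The derivative $ds$ identifies the normal bundle $\nu'$ of $N\subset M$ with $W|_N$. Thus
\begin{equation}\label{N_structure}
  TN\oplus W\oplus V\cong(TM\oplus V)|_N,
\end{equation}
which gives $N$ an $(X,V\oplus W)$-twisted $\xi$-structure.

\begin{definition}\label{def_locus}
The \emph{geometric Smith homomorphism} is $[M]\mapsto[N]$.
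\end{definition}

That this is a well-defined homomorphism will be part of Theorem~\ref{main}.

\begin{definition}\label{def_section}
The inclusions $E_k\to E_k\oplus W$, $v\mapsto(v,0)$, define the \emph{Smith map} $z\colon X^V\to X^{V\oplus W}$. The \emph{spectral Smith homomorphism} is the induced map $z_*$ on $\Omega_n^\xi$.
\end{definition}

\subsection{Euler classes and their Poincar\'e duals}

The \emph{stable cohomotopy Euler class} $e(W)\colon X^{-W}\to\Sph$ is given on each fiber by the dual of the inclusion $S^0\to S^{W_x}$. The diagonal of $X$ and the identification $V=(V\oplus W)-W$ give the \emph{Thom diagonal} $\Delta$. Write $\kappa$ for the composite
\begin{equation}
  \kappa\colon X^V\xrightarrow{\ \Delta\ }X^{V\oplus W}\wedge X^{-W}\xrightarrow{1\wedge e(W)}X^{V\oplus W}.
\end{equation}

\begin{definition}\label{def_euler}
The \emph{Euler class Smith homomorphism} is the cap product $[M]\frown e(W)\coloneqq\kappa_*[M]$.
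\end{definition}

The maps $z$ and $\kappa$ are natural in the base, since they are built from fiberwise maps and the diagonal. As $W\to Y$ is pulled back from $X$, their versions over $Y$ are $1_{\MT\xi}\wedge z$ and $1_{\MT\xi}\wedge\kappa$. Since $[M]=g_*c$, we obtain
\begin{equation}\label{naturality}
  z_*[M]=g_*(z\circ c),\qquad [M]\frown e(W)=g_*(\kappa\circ c),
\end{equation}
where on the right $z$ and $\kappa$ are maps $M^U\to M^{U\oplus W}$.

The \emph{Poincar\'e dual} of a class $\alpha\colon M^{-W}\to R$, for a spectrum $R$, is $(1\wedge\alpha)\circ\Delta\circ c\in R_n(M^{U\oplus W})$.\footnote{Up to a shift by $n$, the map $\Delta\circ c$ is the coevaluation of Atiyah duality between $M^{W-TM}$ and $M^{-W}$, so this is the Atiyah-Poincar\'e dual of~\cite[\S 4.2]{Smith}. Atiyah's theorem~\cite{Ati61} says that the assignment is bijective. We only evaluate it on one class.} So $\kappa\circ c$ is the Poincar\'e dual of $e(W|_M)$, and~\eqref{naturality} shows that the two forms of the third definition agree.

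When $R=\MT\xi$ is a ring spectrum with unit $\eta$, the third definition is stated in~\cite{Smith} with the \emph{cobordism Euler class} $e^R(W)\coloneqq\eta\circ e(W)$. In either form, this inserts a factor of $R$ by $\eta$ and then multiplies it with the factor of $R$ in $R\wedge X^{V\oplus W}$. By the unit law the result is unchanged. It therefore suffices to treat $e(W)$, for which no ring structure is needed.

Finally, we write $\kappa$ in coordinates. Consider a compact base, a twist of the form $E-k$, and an embedding $W\subset\uR^m$ with orthogonal projections $P_x\colon\R^m\to W_x$. Then $-W=W^\perp-m$, and the pairing of $W$ with $-W$ is the addition isomorphism $W\oplus W^\perp\to\uR^m$. The dual of the inclusion of $0\in W_x$ is thus $w'\mapsto 0+w'$. After suspension, $e(W)$ and $\Delta$ are therefore the maps
\begin{align*}
  \Th(W^\perp)&\longrightarrow S^m, & (x,w')&\longmapsto w',\\
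  \Th(E\oplus\uR^m)&\longrightarrow\Th(E\oplus W)\wedge\Th(W^\perp), & (x,v,u)&\longmapsto(x,v,P_xu)\wedge(x,u-P_xu).
\end{align*}
Composing them, we see that the $(k+m)$-fold suspension of $\kappa$ is
\begin{equation}\label{cap_formula}
  \Th(E\oplus\uR^m)\longrightarrow\Th(E\oplus W\oplus\uR^m),\qquad
  (x,v,u)\longmapsto(x,v,P_xu,u-P_xu).
\end{equation}

\section{Smith homomorphisms from splittings of the addition map}\label{s:proof}

In this section we prove that the three definitions agree. Let $E$ and $W\subset\uR^m$ be vector bundles over $M$. Given any continuous function $\phi$ on $M\times\R^m$ with $\phi(x,u)\in W_x$, define
\begin{equation}
  F_\phi\colon E\oplus\uR^m\longrightarrow E\oplus W\oplus\uR^m,\qquad
  F_\phi(x,v,u)\coloneqq\bigl(x,\,v,\,\phi(x,u),\,u-\phi(x,u)\bigr).
\end{equation}
These maps of total spaces need not be linear on fibers. They are the right inverses of the addition map $a(x,v,w,u)\coloneqq(x,v,w+u)$.

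\begin{lemma}\label{convexity}
Every $F_\phi$ extends to a pointed map of Thom spaces, and all these extensions are homotopic.
\end{lemma}

\begin{proof}
Consider the homotopy $F_{t\phi}$, $t\in[0,1]$, from $F_0$ to $F_\phi$. Since $a\circ F_{t\phi}=\mathrm{id}$, the preimage of a compact set $K$ under this homotopy is a closed subset of the compact set $a(K)\times[0,1]$. So the homotopy is proper, and it extends to the one-point compactifications.
\end{proof}

\begin{theorem}\label{main}
For every closed $(X,V)$-twisted $\xi$-manifold $M$ of dimension $n$ and every transverse section $s$ of $W|_M$, the zero locus $N$ satisfies
\begin{equation}\label{main_eq}
  [N]=z_*[M]=[M]\frown e(W)\qquad\text{in }\Omega_{n-r}^\xi(X^{V\oplus W-r}),
\end{equation}
and this class is the image of the Poincar\'e dual of $e(W|_M)$. In particular, Definition~\ref{def_locus} gives a well-defined homomorphism, and Definitions~\ref{def_locus}, \ref{def_section}, and~\ref{def_euler} agree.
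\end{theorem}

\begin{proof}
Choose $M\subset\R^{n+k}$, $\nu$, and $c$ as in Theorem~\ref{PT}(a). As $M$ is compact, there is a smooth bundle embedding $W|_M\subset\uR^m$. By Lemma~\ref{convexity} with $E=\nu$, the maps
\begin{equation}
  G_\phi\coloneqq F_\phi\circ\Sigma^mc\colon S^{n+k+m}\longrightarrow\Th(M;\nu\oplus W\oplus\uR^m)
\end{equation}
all represent the same class $\gamma\in\pi_n(M^{U\oplus W})$. We compute it for three choices of $\phi$.
\begin{enumerate}
  \item Take $\phi(x,u)=s(x)$. On the open set $\nu\times\R^m$, the map $G_\phi$ is
  \begin{equation*}
    (x,v,u)\longmapsto\bigl(x,\,v,\,s(x),\,u-s(x)\bigr),
  \end{equation*}
  and elsewhere it is the basepoint. It meets the zero section exactly when $v=0$, $s(x)=0$, and $u=0$, that is, along $N$. Its normal derivative there is the value at $t=1$ of the family of isomorphisms
  \begin{equation*}
    \nu\oplus\nu'\oplus\uR^m\longrightarrow\nu\oplus W\oplus\uR^m,\qquad
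    (v,y,u)\longmapsto\bigl(v,\,ds(y),\,u-t\,ds(y)\bigr).
  \end{equation*}
  So $G_\phi$ is transverse to the zero section. The value at $t=0$ is $1\oplus ds\oplus1$, which defines the structure~\eqref{N_structure}. Theorem~\ref{PT}(b) now gives $g_*\gamma=[N]$.
  \item Take $\phi=0$. Then $F_\phi(x,v,u)=(x,v,0,u)$ represents $z$, so $\gamma=z\circ c$.
  \item Take $\phi(x,u)=P_xu$. Then $F_\phi$ is~\eqref{cap_formula}, so $\gamma=\kappa\circ c$, the Poincar\'e dual of $e(W|_M)$.
\end{enumerate}
Together with~\eqref{naturality}, this proves~\eqref{main_eq}. The middle term of~\eqref{main_eq} does not involve $s$ and is an additive function of $[M]$, so the same is true of $[N]$.
\end{proof}

\subsection{Comparison with the proof by Atiyah duality}

In~\cite{Smith}, the Poincar\'e dual of the Euler class is found indirectly. One invokes Atiyah duality (Theorem 4.29 there) and identifies the dual of the fundamental class (Lemma 4.32). One then computes the dual of the Smith map by embedding the disk bundle of $W$ and comparing tubular neighborhoods (Lemma 4.33), and combines this with a pullback formula for Euler classes (Proposition 4.5 and Lemma 4.38). The cap product form has a separate proof, using the coalgebra $\Sigma^\infty_+X$ and its comodules (Proposition 4.8). The comparison with zero loci is referred to the Pontrjagin-Thom isomorphism without details (Proposition 3.17), and independence of the section is quoted from~\cite{HKT20}.

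Lemma~\ref{convexity} and the three substitutions above replace all of these steps. The saving comes from evaluating the Poincar\'e dual directly, so that no map of Thom spectra has to be dualized.

\begin{remark}
No finiteness assumption on $X$ was made: the embedding in a trivial bundle is chosen only over $M$. For the same reason we did not need the intermediate statement~\cite[Proposition 4.8]{Smith} that $\kappa\simeq z$ as maps of spectra over an arbitrary base. Over a finite complex, that statement follows from~\eqref{cap_formula} and the proof of Lemma~\ref{convexity}.
\end{remark}

\section{The fiber sequence and its long exact sequences}\label{s:fiber}

In this section we identify the fiber of $z$ by the classical argument, and then apply Theorem~\ref{main}.

\begin{theorem}\label{fiber}
Let $p\colon S(W)\to X$ be the sphere bundle. For a vector bundle $E\to X$, there is a cofiber sequence of pointed spaces
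\begin{equation}
  \Th(S(W);p^*E)\xrightarrow{\ p_*\ }\Th(X;E)\xrightarrow{\ z\ }\Th(X;E\oplus W).
\end{equation}
For a virtual bundle $V\to X$, there is a cofiber sequence, and hence a fiber sequence, of spectra
\begin{equation}\label{fiber_eq}
  S(W)^{p^*V}\xrightarrow{\ p_*\ }X^V\xrightarrow{\ z\ }X^{V\oplus W}.
\end{equation}
\end{theorem}

\begin{proof}
Polar coordinates identify $D(W)$ with the mapping cylinder of $p$. Hence
\begin{equation*}
  \Th(D(W);E)=\bigl(D(E)\times_XD(W)\bigr)\big/\bigl(S(E)\times_XD(W)\bigr)
\end{equation*}
is the reduced mapping cylinder of $p_*$, with $\Th(X;E)$ lying over the zero section of $W$. To form the mapping cone we also collapse $D(E)\times_XS(W)$. The two collapsed subspaces make up the fiberwise boundary of $D(E)\times_XD(W)\cong D(E\oplus W)$. So the cone is $\Th(X;E\oplus W)$, and $\Th(X;E)$ is included in it by $z$.

For a virtual bundle, apply this to each $E_k\to X_k$ of \S\ref{ss:thom}. The identification is natural in the base and leaves the $E_k$-coordinate unchanged, so it commutes with the structure maps. Mapping cones of spectra are formed levelwise, which gives~\eqref{fiber_eq}.
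\end{proof}

\begin{corollary}\label{bordism_LES}
With any of the three definitions of $\sm_W$, there is a long exact sequence
\begin{multline}
  \dotsb\longrightarrow\Omega_n^\xi(S(W)^{p^*V})\xrightarrow{\ p_*\ }\Omega_n^\xi(X^V)
  \xrightarrow{\sm_W}\Omega_{n-r}^\xi(X^{V\oplus W-r})\\
  \longrightarrow\Omega_{n-1}^\xi(S(W)^{p^*V})\longrightarrow\dotsb.
\end{multline}
\end{corollary}

\begin{proof}
Smash~\eqref{fiber_eq} with $\MT\xi$, take homotopy groups, and use Theorem~\ref{main} to identify $z_*$.
\end{proof}

Let $I_\Z$ be the Anderson dual of the sphere spectrum, and put $I_\Z\Omega_\xi^n(A)\coloneqq[\MT\xi\wedge A,\Sigma^nI_\Z]$.

\begin{corollary}\label{IFT_LES}
There is a long exact sequence
\begin{multline}\label{IFT_eq}
  \dotsb\longrightarrow I_\Z\Omega_\xi^{n-1}(S(W)^{p^*V})
  \xrightarrow{\mathrm{Ind}_W}I_\Z\Omega_\xi^{n-r}(X^{V\oplus W-r})\\
  \xrightarrow{\mathrm{Def}_W}I_\Z\Omega_\xi^n(X^V)
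  \xrightarrow{\mathrm{Res}_W}I_\Z\Omega_\xi^n(S(W)^{p^*V})\longrightarrow\dotsb,
\end{multline}
in which $\mathrm{Def}_W$ is pullback along the Smith map and $\mathrm{Res}_W$ is pullback along $p_*$.
\end{corollary}

\begin{proof}
Smash~\eqref{fiber_eq} with $\MT\xi$ and apply $[-,\Sigma^nI_\Z]$.
\end{proof}

\begin{remark}
As in~\cite[\S 8]{Smith}, reading~\eqref{IFT_eq} as a sequence of invertible field theories relies on the classification of Freed-Hopkins~\cite{FH21} and Grady~\cite{Gra23}. Let $\zeta$ be the stabilization of a tangential structure given by a compact Lie group $H\to\mathrm O(d)$ whose image contains $\mathrm{SO}(d)$, with $d\ge3$. Their theorem identifies $[\MT\zeta,\Sigma^{d+1}I_\Z]$ with the group of deformation classes of reflection-positive invertible $d$-dimensional field theories on $\zeta$-manifolds. It plays no part in the proof of exactness.
\end{remark}

\end{document}
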